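\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Gevrey solvability]{On the solvability of pseudodifferential operators in Gevrey classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the local existence of Gevrey solutions of
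\begin{equation}\label{eq}
Pv=f,
\end{equation}
where $P$ is a classical pseudodifferential operator of principal type, or a square system of such operators. The problem is local, so we work near the origin of $\R^n$. Throughout, $1<s<\infty$, and $G^s$ is the class of functions satisfying $|\partial^\alpha f|\le C^{1+|\alpha|}\alpha!^s$ on compact sets. We write $G^s_0$ for the elements with compact support, $\mathcal D'_s$ for the dual space of ultradistributions, and $\mathcal E'_s$ for the ultradistributions with compact support. We call $P$ \emph{locally solvable in $G^s$} if for every $f\in G_0^s$ there is $v\in G^s$ satisfying \eqref{eq} near the origin.

For distribution solutions the decisive property is condition $(\Psi)$ of Nirenberg and Treves \cite{NT}. A scalar symbol $q$ satisfies $(\Psi)$ if, for every non-vanishing factor $a$, the function $\im (aq)$ never passes from negative to positive values along an oriented null bicharacteristic of $\re(aq)$. For differential operators this amounts to condition $(P)$, which excludes all sign changes. Beals and Fefferman \cite{BF} proved that $(P)$ implies solvability, and H\"ormander obtained smooth solutions under that condition. The necessity of $(\Psi)$ is due to Moyer and H\"ormander; see \cite[Chapter 26]{H} for these results. Its sufficiency was proved by Dencker \cite{D1}. Lerner \cite{L2} reduced the loss to $3/2$ derivatives, having shown earlier \cite{L1} that a loss of one derivative cannot be achieved in general. Dencker \cite{D2} then extended the theorem to systems with constant characteristics. These three sufficiency theorems for $(\Psi)$ give solutions with a finite number of derivatives. For analytic operators and hyperfunction solutions, sufficiency is a theorem of Tr\'epreau \cite{Tr}.

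The Gevrey form of the Nirenberg--Treves conjecture asks whether $(\Psi)$ implies local solvability in $G^s$ when the symbol is of class $G^s$. This should be distinguished from the existence of \emph{ultradistribution} solutions for Gevrey data, which follows from the theorems just quoted. The known results on Gevrey solutions require additional structure. When the characteristics are real, or the imaginary part of the symbol keeps one sign, one can use energy estimates for a Cauchy problem; see \cite{R,GR,Sp}. Caetano and Cordaro \cite{CC} proved Gevrey solvability under condition $(P)$ for first order equations with real analytic coefficients, where exact first integrals are available. To our knowledge the general question has remained open, even for scalar differential operators.

We answer it affirmatively for every $s>1$, for scalar operators and for systems with constant characteristics, with no loss in the Gevrey index. This is Theorem~\ref{main}.

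The method uses the main estimate of \cite{D2}, and has a parallel in the treatment of lower order terms in that paper. Since the estimate there loses more than one derivative, such terms are not perturbations. Dencker conjugates them away by solving a transport equation, and absorbs the remainder by completing a square \cite[Claim 3.9 and Section 7]{D2}. A Gevrey weight creates a similar error, but it is larger by a factor $|\xi|^{1/s}$. We therefore work on the weight itself. We transport a plurisubharmonic function along the complex Hamilton field. Completing a square then splits it into a non-negative term and the real part of a symbol that commutes with $P$ on a thin tube. The point is that the tube can be chosen so that the conjugated function is concentrated on it. On the tube the weight has no effect on $P$, and the Sobolev estimate of \cite{D2} applies.

The role of subharmonic weights on complex bicharacteristics goes back to Duistermaat and H\"ormander \cite{DH}. The almost analytic flows that we use are those of Melin and Sj\"ostrand \cite{MS}. Writing a Gevrey operator as a superposition of phase space translations, in order to bound it in weighted spaces, is a device used in \cite{HLSZ}.

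\section{Statement of results}

\begin{defn}
An $N\times N$ system $P=p(x,D)$ of order $m$ is \emph{of class $G^s$} if $p$ is a classical symbol which vanishes for $x$ outside a compact set and satisfies
\[
|\partial_x^\beta\partial_\xi^\alpha p(x,\xi)|\le C^{1+|\alpha|+|\beta|}(\alpha!\,\beta!)^s\langle\xi\rangle^{m-|\alpha|}.
\]
\end{defn}

After a cutoff, every differential operator with $G^s$ coefficients is of this kind. Let $p_m$ be the principal symbol. Near each point $(0,\xi_*)$ with $\xi_*\ne0$ and $\det p_m(0,\xi_*)=0$ we assume the following.
\begin{enumerate}
\item[(H1)] The matrix $p_m$ has exactly one eigenvalue $\lambda$ close to $0$. Its algebraic and geometric multiplicities are equal and constant.
\item[(H2)] $\partial_\xi\lambda\neq0$.
\item[(H3)] $\lambda$ satisfies condition $(\Psi)$.
\end{enumerate}
By \cite[Proposition 2.10]{D2}, these are the hypotheses for local solvability in that paper. For $N=1$ they say that $P$ is of principal type in the sense of \cite{NT} and satisfies $(\Psi)$.

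Let $|u|_j$ be the $L^2$ norm of the part of $u$ with frequencies $2^j\le|\xi|<2^{j+1}$ if $j\ge1$, and $|\xi|<2$ if $j=0$. For a real sequence $\omega=(\omega_j)$, let $H_\omega$ be the Hilbert space of Fourier transforms with the norm
\[
\|u\|_\omega^2=\sum_{j\ge0}e^{2\omega_j}|u|_j^2 .
\]
Its dual is $H_{-\omega}$. Put $\omega^\kappa_j=\kappa2^{j/s}$. Then $H_{\omega^\kappa}\subset G^s$ for $\kappa>0$, and every $f\in G_0^s$ lies in $H_{\omega^\kappa}$ for small $\kappa>0$.

\begin{defn}
A positive sequence $\omega$ is \emph{$\kappa$-admissible} if $\omega_0\le\kappa$ and
$2^{1/(2s)}\omega_j\le\omega_{j+1}\le2^{1/s}\omega_j$ for all $j$.
\end{defn}

\begin{thm}\label{main}
Let $s>1$, and let $P$ be an $N\times N$ system of class $G^s$ satisfying \textup{(H1)--(H3)}. Then there is a neighborhood $U$ of the origin with the following properties.
\begin{enumerate}
\item[(a)] For every $f\in G^s_0$ there is $v\in G^s$ such that $Pv=f$ in $U$.
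\item[(b)] For every $f\in\mathcal E'_s$ there is $v\in\mathcal D'_s$ such that $Pv=f$ in $U$.
\end{enumerate}
More precisely, there is $\kappa_1>0$ such that, for every $\kappa_1$-admissible $\omega$ and all $u\in C_0^\infty(U,\C^N)$,
\begin{equation}\label{mainest}
\|u\|_{-\omega}\le C_\omega\|P^*u\|_{-\omega/4},\qquad
\|u\|_{\omega}\le C_\omega\|P^*u\|_{4\omega}.
\end{equation}
\end{thm}

\begin{cor}
A scalar differential operator with $G^s$ coefficients, which is of principal type in the sense of \textup{(H2)} and satisfies condition $(P)$, is locally solvable in $G^{s'}$ for every $s'\ge s$.
\end{cor}

\begin{rem}
The theorem concerns sufficiency only. For non-solvability in Gevrey classes see \cite{R,Co,MN}. We do not know whether $(\Psi)$ is necessary for all operators of class $G^s$.
\end{rem}

The proof of Theorem~\ref{main} is given in Section~\ref{sproof}. It rests on a semiclassical estimate, Proposition~\ref{semi}, which is stated in Section~\ref{ssemi}. Section~\ref{sweights} develops the calculus of exponential weights. Section~\ref{sconj} constructs the weights and carries out the conjugation. Proposition~\ref{semi} is proved in Section~\ref{slower}. We end this section with two examples.

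\begin{exe}
Let $n\ge3$ and $P=(D_1+ia(x)D_2)\id+A(x)$, where $a\ge0$ and the matrix $A$ are in $G^s$. Condition $(P)$ holds. If $a$ does not vanish identically near $0$, then $a\xi_2$ takes both signs near the characteristic points with $x=0$ and $\xi_2=0$. If $a$ is not analytic, the result of \cite{CC} does not apply either. By Theorem~\ref{main}, $P$ is locally solvable in $G^s$.
\end{exe}

\begin{exe}
Suppose that $P$ is scalar, of class $G^s$, and has principal symbol $\xi_1+iab$ near its characteristics. Here $a\ge0$ and $b$ are real and independent of $\xi_1$, and $\partial_{x_1}b\le0$. Then $(\Psi)$ holds, while $(P)$ generally fails. The theorem applies without any restriction on the orders of vanishing of $a$ and $b$.
\end{exe}

\section{The semiclassical estimates}\label{ssemi}

We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, and $\|\cdot\|_{(k)}$ for the Sobolev norms. Condition $(\Psi)$ enters only through the following case of \cite[Theorem 2.7]{D2}.

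\begin{thm}[Dencker]\label{dencker}
Let $\widetilde P$ be a classical $N\times N$ system of order one. Suppose that near $(0,\xi_*)$ its principal symbol is $q\id$, where $\partial_\xi q\ne0$ and $q$ satisfies $(\Psi)$. Then there is a system $K\in\Psi^{1/2}_{1,0}$ with $(0,\xi_*)\notin\operatorname{WF}(K)$ such that
\[
\|u\|\le C\big(\|\widetilde P^*u\|_{(1/2)}+\|Ku\|+\|u\|_{(-1)}\big)
\]
for all smooth $u$ supported in a fixed neighborhood of $0$.
\end{thm}

From now on $X=(x,\xi)$, and $b^w=b^w(x,hD)$ is the semiclassical Weyl quantization. Let $W_\Xi$ be the unitary operator with symbol $e^{i\langle\Xi,X\rangle}$. If $b=\int e^{i\langle\Xi,X\rangle}\,d\mu_b(\Xi)$ for a finite matrix-valued measure $\mu_b$, then $b^w=\int W_\Xi\,d\mu_b$. We have
\begin{equation}\label{weyl}
W_\Theta W_\Xi=e^{ih\,\Theta\wedge\Xi/2}\,W_{\Theta+\Xi},
\end{equation}
where $\wedge$ is the symplectic form. Moreover, $W_\Xi$ moves supports in $x$ by at most $h|\Xi|$.

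\begin{defn}
A family $P_h=p_h^w$, $0<h\le1$, is a \emph{model family} at $X_*=(0,\xi_*)$ if there are $c_0>0$ and a neighborhood $\Gamma$ of $X_*$ such that:
\begin{enumerate}
\item[(A)] $\int e^{c_0|\Xi|^{1/s}}\,d|\mu_{p_h}|\le C$.
\item[(B)] In $\Gamma$ we have $p_h=p_0\id+hp_1$. Here $p_0$ is scalar, smooth and independent of $h$, $\partial_\xi p_0\ne0$, and $p_1$ is bounded in $C^\infty(\Gamma)$.
\item[(C)] For every $\chi\in C_0^\infty(\Gamma)$ and $v\in L^2$,
\[
\|\chi^wv\|\le C_\chi\big(h^{-3/2}\|P_h\chi^wv\|+h\|v\|\big).
\]
\end{enumerate}
\end{defn}

Fix a real $\chi_2\in G_0^s(\{1/2<|\xi|<4\})$ which equals $1$ near $\{1\le|\xi|\le2\}$.

\begin{lem}\label{reduction}
Let $P$ be as in Theorem~\ref{main} and let $1\le|\xi_*|\le2$. There is a model family at $(0,\xi_*)$ such that
$\|P_hu\|\le Ch^m\|\chi_2(hD)P^*u\|$.
\end{lem}

\begin{proof}
The symbol $p_m=\lim_{h\to0}h^mp(x,\xi/h)$ is in $G^s$ for $\xi\ne0$. If $p_m(X_*)$ is invertible, put $B_0=|\xi|p_m^{-1}$ and $q=|\xi|$.

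Otherwise let $\Pi$ be the spectral projection belonging to $\lambda$. It is a contour integral of the resolvent, so it is in $G^s$. By (H1) we have $p_m\Pi=\lambda\Pi$, and hence $\lambda\in G^s$. Put
\[
B_0=|\xi|^{1-m}\big(\Pi+\lambda(p_m+|\xi|^m\Pi)^{-1}(\id-\Pi)\big),\qquad q=|\xi|^{1-m}\lambda .
\]
In both cases $p_mB_0=q\id$ near $X_*$, $\partial_\xi q(X_*)\ne0$, and $q$ satisfies $(\Psi)$. Let $B$ be a classical operator with symbol $B_0$ in a conic neighborhood of $X_*$. Take $\chi_1\in G^s_0$ equal to $1$ near $X_*$, with small support, and define
\[
P_h=h^m\big((\chi_1B_0)(x,hD)\big)^*\chi_2(hD)P^* .
\]

The symbols $\chi_1B_0$ and $h^mp(x,\xi/h)\chi_2(\xi)$ have fixed compact supports and satisfy uniform $G^s$ estimates. Their Fourier transforms are therefore $O(e^{-c|\Xi|^{1/s}})$. Changing the quantization or taking adjoints preserves this bound. By \eqref{weyl}, composition is dominated by convolution of the absolute values. Since $|\Xi|^{1/s}$ is subadditive, we obtain (A).

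Microlocally near $X_*$ we have $P_h=h(PB)^*$ modulo $O(h^\infty)$. This gives (B) with $p_0=\bar q$. Finally, apply Theorem~\ref{dencker}, or ellipticity in the first case, to $PB$ and to $\chi^wv$ cut off in $x$. If $\Gamma$ is small then $K\chi^w=O(h^\infty)$, and (C) follows.
\end{proof}

Put $\theta=\min(1/(3s),\,1-1/s)$. The following proposition contains the main work. In it, $\one(\cdot)$ denotes a spectral projection.

\begin{prop}\label{semi}
Let $P_h$ be a model family at $(0,\xi_*)$, and let $\delta>0$. There are $T,\kappa_0,h_0>0$ such that
\begin{equation}\label{semiest}
\|\one(|hD-\xi_*|\le T)\,u\|\le e^{\delta\tau}\|P_hu\|+e^{-\tau/2}\|u\|
\end{equation}
whenever $u\in L^2$ is supported in $\{|x|\le T\}$, $h\le h_0$, and
\begin{equation}\label{range}
h^{-\theta}\le\tau\le\kappa_0h^{-1/s}.
\end{equation}
\end{prop}

\section{Proof of Theorem~\ref{main}}\label{sproof}

Take $\delta=1/128$, and cover $\{1\le|\xi|\le2\}$ by finitely many of the balls given by Proposition~\ref{semi}. By Lemma~\ref{reduction} there are $T,\kappa_0>0$ such that
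\begin{equation}\label{shell0}
|u|_j\le Ch^me^{\delta\tau}\|\chi_2(hD)P^*u\|+Ce^{-\tau/2}\|u\|,\qquad h=2^{-j},
\end{equation}
for large $j$, for $\tau$ as in \eqref{range}, and for $u$ supported in $\{|x|\le T\}$.

Now let $u\in C_0^\infty(\{|x|<T/2\})$. Choose $\chi_3\in G_0^s(\{|x|<T\})$ equal to $1$ for $|x|\le T/2$. Let $F_h$ be the projection on the frequencies $1/4\le h|\xi|<8$, and put $u_h=\chi_3F_hu$. Then
\[
u-u_h=\chi_3(1-F_h)u .
\]
On the Fourier side, the kernels of $\chi_3$ and $P^*\chi_3$ are bounded by $C\langle\eta\rangle^{|m|}e^{-c|\eta-\xi|^{1/s}}$. If $1/2\le h|\eta|\le4$ and $\xi$ is a frequency not selected by $F_h$, then $|\eta-\xi|\ge c(h^{-1}+|\xi|)$. Hence, for some $c_1>0$,
\[
|u-u_h|_j+\|\chi_2(hD)P^*(u-u_h)\|\le Ce^{-c_1h^{-1/s}}\|u\|_{-\omega^{c_1}} .
\]

Set $\kappa_1=\min(\kappa_0,c_1)/16$ and $\omega^*=\omega^{\kappa_1}$. Let $\omega$ be $\kappa_1$-admissible, so that $\omega\le\omega^*$. For large $j$ the value $\tau=16\omega_j$ satisfies \eqref{range}. Applying \eqref{shell0} to $u_h$, we obtain for $j\ge j_0(\omega)$
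\begin{equation}\label{shell}
|u|_j\le e^{\omega_j/4}\sum_{|i-j|\le1}|P^*u|_i
+e^{-7\omega_j}\Big(\sum_{|i-j|\le2}|u|_i+\|u\|_{-2\omega^*}\Big).
\end{equation}
We have $\omega_i\le2^{|i-j|}\omega_j$. Multiply \eqref{shell} by $e^{-\omega_j}$, respectively $e^{\omega_j}$, and take $\ell^2$ norms. In the first case the sum over $|u|_i$ is absorbed for large $j$. The finitely many remaining $j$ contribute $O(\|u\|_{-2\omega^*})$. Thus
\begin{align}
\|u\|_{-\omega}&\le C_\omega\big(\|P^*u\|_{-\omega/4}+\|u\|_{-2\omega^*}\big),\label{minus}\\
\|u\|_{\omega}&\le C_\omega\big(\|P^*u\|_{4\omega}+\|u\|_{-\omega}\big).\label{plus}
\end{align}

Let $U=\{|x|<T'\}$, where $T'\le T/2$ will be chosen independently of $\omega$. Suppose that the first estimate in \eqref{mainest} fails. Then there are $u_k\in C_0^\infty(U)$ with
\[
\|u_k\|_{-\omega}=1,\qquad \|P^*u_k\|_{-\omega/4}\to0 .
\]
Fix $1<s'<s$. We have $u_k=\chi u_k$ for a fixed $\chi\in G_0^{s'}$, and $\|u_k\|_{-\omega^*}\le1$. So the $\hat u_k$ and their gradients are locally bounded. A subsequence therefore converges in $H_{-2\omega^*}$ to some $u$ with $\|u\|_{-\omega^*}\le1$, and $u\ne0$ by \eqref{minus}.

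Use \eqref{shell} for $u_k$ with $\omega^*$ in place of $\omega$, and let $k\to\infty$. The terms containing $P^*u_k$ disappear. The argument that gave \eqref{plus} now yields
\[
\|u\|_{\omega^*}\le C\|u\|_{-\omega^*},
\]
with $C$ independent of $\omega$ and $T'$. In particular $u$ is smooth. Testing against functions in $G_0^{s'}$ shows that $\supp u\subset\overline U$. By Poincar\'e's inequality,
\[
\|\nabla u\|\le C'\|u\|\le C''T'\|\nabla u\| ,
\]
which is impossible when $C''T'<1$. This proves the first estimate in \eqref{mainest}. The second follows from the first and \eqref{plus}.

If $f\in G_0^s$, then $f\in H_\omega$ with $\omega=\omega^\kappa$ for some $\kappa\le\kappa_1$. Hence
\[
|(u,f)|\le C\|P^*u\|_{-\omega/4},\qquad u\in C_0^\infty(U).
\]
The Hahn--Banach theorem gives $v\in H_{\omega/4}\subset G^s$ with $Pv=f$ in $U$. This is (a).

If $f\in\mathcal E'_s$, then $\log^+|f|_j=o(2^{j/s})$. We can choose an admissible $\omega$, with $2^{-j/s}\omega_j$ tending to zero so slowly that $f\in H_{-\omega}$. For $u\in G_0^s(U)$ we then have $P^*u\in H_{4\omega}$. The second estimate in \eqref{mainest} gives a solution $v\in H_{-4\omega}\subset\mathcal D'_s$. This is (b). \qed

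\section{The symbol classes and weights}\label{sweights}

In the rest of the paper $h$ is small and \eqref{range} holds with $\kappa_0\le1$. We put
\[
\nu=h^{-\theta/4},\qquad r=\nu^{-1/3},\qquad\varepsilon=h\tau ,
\]
so that
\begin{equation}\label{sizes}
\tau\ge\nu^4,\qquad\varepsilon\le\nu^{-4},\qquad h\le\nu^{-12}.
\end{equation}
Let $S_\nu$ be the class of symbols with $|\partial^\alpha b|\le C_\alpha\nu^{|\alpha|}$. The corresponding operators are uniformly bounded in $L^2$, and compositions have the usual local expansions in powers of $h\nu^2$; see \cite[Chapter 4]{Z}.

\begin{defn}
A \emph{weight} is a family of symbols $a=a_0\id+ha_1$, with $a_0$ scalar, such that for every $k\ge1$
\[
\int\langle\Theta\rangle^k\,d|\mu_{a_0}|\le C_kr^{1-k},\qquad
\int\langle\Theta\rangle^k\,d|\mu_{a_1}|\le C_k .
\]
We associate to it the operator $a^\flat=\int_{|\Theta|\le\nu}W_\Theta\,d\mu_a(\Theta)$.
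\end{defn}

For a weight we have $|\partial^\alpha a_0|\le C_\alpha r^{1-|\alpha|}$ when $\alpha\ne0$. Since $r\nu=\nu^{2/3}$, we also have $\|a^\flat-a^w\|=O(h^\infty)$. If $a$ is real and scalar, then $a^\flat$ is self-adjoint.

Constants are weights. So are bounded families of scalar $C_0^\infty$ functions of all or some of the variables. Another example is $\nu^{-1}\zeta(x_1)$, where $1-\zeta$ is supported in a fixed interval and $|\zeta^{(k)}|\le C_kr^{-k}$. Indeed, in that case $\int\langle\Theta\rangle^kd|\mu_\zeta|\le Cr^{-k-2}$, and $\nu^{-1}=r^3$. The constants below depend on the weights only through the $C_k$.

For $B=b^w$ and $\varrho\ge0$, put $|B|_\varrho=\int e^{\varrho|\Xi|}d|\mu_b|$. Then $\|B\|\le|B|_0$.

\begin{lem}\label{series}
Let $a$ be a weight and $A=a^\flat$. If $|\sigma|\le\tau$, $0\le\varrho\le1/\nu$ and $L\ge0$, then
\[
\Big|e^{\sigma A}Be^{-\sigma A}-\sum_{l<L}\frac{\sigma^l}{l!}\ad_A^lB\Big|_\varrho
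\le C\int\big(C\varepsilon(\nu+|\Xi|)\big)^Le^{(\varrho+C\varepsilon)|\Xi|}\,d|\mu_b| .
\]
\end{lem}

\begin{proof}
It suffices to treat $B=B_1W_\Xi$, where $B_1$ is a constant matrix of norm one. By \eqref{weyl}, the measure of $[A,B]$ is supported within distance $\nu$ of $\Xi$. Its mass is at most $C_1h(1+|\Xi|)$. For the scalar part of $a$ this follows from $2|\sin(h\,\Theta\wedge\Xi/2)|\le h|\Theta||\Xi|$, and the matrix part already carries a factor $h$.

Put $y=1+|\Xi|$ and $z=eC_1\varepsilon$. By iteration,
\[
\frac{|\sigma|^l}{l!}\,|\ad_A^lB|_\varrho\le e^{\varrho|\Xi|}\,\frac{z^l}{l!}\,y(y+\nu)\cdots(y+(l-1)\nu).
\]
Apart from the first factor, these are the terms of the Taylor series of $(1-\nu z)^{-y/\nu}$. We have $\nu z\le1/2$ by \eqref{sizes}. By Taylor's formula, the sum of the terms with $l\ge L$ is at most $(2z(y+\nu))^Le^{2zy}$.
\end{proof}

Let $e_X$ be the normalized Gaussian coherent state centered at $X$. The Wick quantization is defined by
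\[
(b^{\rm Wick}u,u)=(2\pi h)^{-n}\int b(X)\,|(u,e_X)|^2\,dX
\]
for scalar $b$, where $(u,e_X)\in\C^N$. Its Weyl symbol has the measure $e^{-h|\Xi|^2/4}\mu_b$. For a weight it follows that
\begin{equation}\label{wick}
\|a^\flat-a_0^{\rm Wick}\|\le Ch/r\le C\nu^{-3}.
\end{equation}

The next lemma says that weights can be added, up to a small error in the exponent.

\begin{lem}\label{compare}
Let $a,b,c$ be weights with $\re(a_0+b_0+c_0)\le\beta$. Then
\[
\|e^{\tau a^\flat}e^{\tau b^\flat}e^{\tau c^\flat}\|\le\exp\big(\tau(\beta+C\nu^{-3})\big).
\]
\end{lem}

\begin{proof}
Let $Y(\sigma)=e^{\sigma a^\flat}e^{\sigma b^\flat}e^{\sigma c^\flat}$. Then
\[
Y'=\Big(a^\flat+e^{\sigma a^\flat}\big(b^\flat+e^{\sigma b^\flat}c^\flat e^{-\sigma b^\flat}\big)e^{-\sigma a^\flat}\Big)Y .
\]
By Lemma~\ref{series} with $L=1$ and $\varrho=1/\nu$, conjugation changes the operator of a weight by a term $B$ with $|B|_{1/\nu}\le C\varepsilon\nu$. By the same lemma with $L=0$ and $\varrho=0$, a second conjugation of $B$ has norm $O(\varepsilon\nu)$, since $C\varepsilon\le1/\nu$. Thus
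\[
Y'=(a^\flat+b^\flat+c^\flat+O(\nu^{-3}))Y .
\]
By \eqref{wick}, the real part of the coefficient is at most $\beta+C\nu^{-3}$. Now differentiate $\|Y(\sigma)u\|^2$.
\end{proof}

\begin{lem}\label{speed}
Let $a$ be a weight and fix $T>0$. If $u$ is supported in $\{|x|\le T\}$ and $h$ is small, then
\[
\|\one(|x|\ge2T)\,e^{\tau a^\flat}u\|\le e^{-\nu\tau}\|u\| .
\]
\end{lem}

\begin{proof}
The operator $(a^\flat)^l$ moves supports by at most $lh\nu$. So only the terms with $l\ge T/(h\nu)\ge T\nu^3\tau$ in the exponential series contribute. Their sum has norm at most $e^{-T\nu^3\tau}e^{C\tau}$.
\end{proof}

\begin{lem}\label{local}
Let $\psi\ge0$ be a scalar weight.
\begin{enumerate}
\item[(i)] If $\psi(X_0)=0$, then $\|\one(\psi^\flat>\nu^{-2})\,e_{X_0}\|=O(h^\infty)$.
\item[(ii)] Suppose that $\|e^{\tau\psi^\flat}v\|\le e^{3\tau\nu^{-2}}\|v\|$. If $c\in S_\nu$ is supported in $\{\nu\psi\ge1/4\}$, then $\|c^wv\|=O(h^\infty)\|v\|$.
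\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $y\mapsto h^{-1/2}\psi(X_0+h^{1/2}y)$ vanishes at $0$, and its derivatives of positive order are uniformly bounded. Its Weyl quantization with Planck constant $1$ is therefore uniformly continuous on the Schwartz space. Hence $\|(\psi^\flat)^ke_{X_0}\|\le C_kh^{k/2}$ for every $k$. Since $h^{1/2}\nu^2\le\nu^{-4}$, the claim follows from the spectral theorem.

(ii) By \eqref{wick} we have $\psi^\flat\ge-\nu^{-2}$. For $y\ge-\nu^{-2}$,
\[
|\nu^2y|^k\le C_k\big(1+e^{\tau(y-3\nu^{-2})}\big),
\]
because $\tau\ge\nu^2$. Thus $\|(\nu\psi^\flat)^kv\|\le C_k\nu^{-k}\|v\|$.

The first derivatives of $\nu\psi$ belong to $\nu S_\nu$, and $\nu\psi\ge1/4$ on $\supp c$. So $c/(\nu\psi)\in S_\nu$, and each step of the elliptic parametrix construction gains a factor $h\nu^2$ without enlarging the support. Repeating this division $k$ times gives
\[
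c^w=b_k^w(\nu\psi^\flat)^k+O(h^\infty),\qquad b_k\in S_\nu .
\]
Since $k$ is arbitrary, (ii) follows.
\end{proof}

\section{The conjugation}\label{sconj}

Let $P_h$ be a model family, and let $0<\delta\le1/10$. After renumbering the coordinates and shrinking $\Gamma$, we have $\partial_{\xi_1}p_0\ne0$ in $\Gamma$. Write $X=(t,Y)$, where $t=x_1$ and
\[
Y=(x_2,\dots,x_n,\xi-\xi_*)\in\R^d,\qquad d=2n-1 .
\]
Fix $R>0$ such that $\{|t|\le4R,\ |Y|\le4R\}\subset\Gamma$. On this set the Hamilton field of $p_0$ equals $(\partial_{\xi_1}p_0)V$, where
\[
V=\partial_t+\beta(t,Y)\cdot\partial_Y
\]
and $\beta$ is complex valued. Extend $\beta$ to a function in $C_0^\infty(\R\times\C^d)$ which is almost analytic in $Y$. This means that $\partial_{\bar Y}\beta$ vanishes to infinite order on $\im Y=0$.

The solutions of $\dot Y=\beta(t,Y)$ in $\C^d$ will be called trajectories. Let $Z_{t_0}(t,Y)$ be the position at time $t_0$ of the trajectory through $(t,Y)$. For $|t|,|t_0|\le6T$, the map $Z_{t_0}(t,\cdot)$ differs from the identity by a compactly supported map which is $O(T)$ in $C^2$. We take $T\ll R$, and decrease it finitely many times below.

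The weight to be transported is the strictly plurisubharmonic function
\[
G(z)=\frac{2|\im z|^2-|\re z|^2}{R^2}=\frac{|z|^2-3\re(z\cdot z)}{2R^2},\qquad z\in\C^d .
\]
Choose $\chi_0\in C_0^\infty(\{|t|<6T,\ |Y|<3R\})$ with $0\le\chi_0\le1$, equal to $1$ when $|t|\le5T$ and $|Y|\le2R$. For real $(t,Y)$ define
\[
\phi=\chi_0\,G(Z_0(t,Y))-4(1-\chi_0).
\]
This is a weight, independent of $h$. On $\supp\chi_0$ we have $G(Z_0)=-|Y|^2/R^2+O(T)$. For small $T$ it follows that
\begin{equation}\label{phi}
\begin{gathered}
-10\le\phi\le\delta,\qquad \phi<-2\quad\text{if }|Y|>3R/2,\\
\phi\ge-2\delta\quad\text{if }|x|\le3T\text{ and }|\xi-\xi_*|\le3T .
\end{gathered}
\end{equation}

Let $\mathcal K=\{|t|\le3T,\ |Y|\le3R/2\}$, and fix a real point $X_0=(t_0,Y_0)\in\mathcal K$. All estimates in this section are uniform in $X_0$. Write $Z=Z_{t_0}(t,Y)$, and let $\gamma(t)$ be the trajectory through $X_0$. For small $T$,
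\begin{equation}\label{bilip}
\tfrac12|Y-\gamma(t)|\le|Z-Y_0|\le2|Y-\gamma(t)| .
\end{equation}

We first complete the square. The function
\[
z\mapsto G(Z_0(t_0,z))+\frac{3\re(z\cdot z)}{2R^2}
\]
has real Hessian $R^{-2}\id+O(T)$ on $\C^d$. Its tangent plane at $Y_0$ is the real part of a complex affine function. Since $Z_0(t,Y)=Z_0(t_0,Z)$, subtracting this tangent plane gives
\begin{equation}\label{square}
G(Z_0(t,Y))=\re Q(Z)+\psi_0(Z),\qquad
\frac{|z-Y_0|^2}{4R^2}\le\psi_0(z)\le\frac{|z-Y_0|^2}{R^2}.
\end{equation}
Here $Q$ is a holomorphic quadratic polynomial with bounded coefficients. From now on $T$ is fixed.

Next we define the tube. Let $I$ be the largest interval in $[-5T,5T]$ which contains $t_0$ and on which $|\im\gamma(t)|\le r$. Put
\[
\T=\{(t,Y)\in\R^{1+d}:\ t\in I,\ |Y-\gamma(t)|\le r\}.
\]
Then $\chi_0=1$ on $\T$. The trajectory may leave the real domain and return to it later. The next choice excludes such returns.

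Fix $c_2>0$ with $c_2\sup|\beta|\le1/2$. Choose $\zeta(t)$ with values in $[0,1]$, such that $\zeta=0$ on $I$, $\zeta=1$ at distance $\ge c_2r$ from $I$, and $|\zeta^{(k)}|\le C_kr^{-k}$. Define the weights
\begin{align*}
a_0&=\chi_0\,Q(Z)-5(1-\chi_0)-\nu^{-1}\zeta(t),\\
\psi&=\phi-\re a_0=\chi_0\,\psi_0(Z)+(1-\chi_0)+\nu^{-1}\zeta(t).
\end{align*}
Then $\psi\ge0$ and $\psi(X_0)=0$.

\begin{lem}\label{tube}
For small $h$, the set where $|t|\le4T$ and $\nu\psi\le1/2$ is contained in $\T$.
\end{lem}

\begin{proof}
At such a point $\chi_0\ge1/2$, so $\psi_0(Z)\le1/\nu=r^3$. By \eqref{bilip} and \eqref{square},
\[
|Y-\gamma(t)|\le Cr^{3/2}<r/4 .
\]
Since $Y$ is real, this gives $|\im\gamma(t)|<r/4$. Also $\zeta(t)\le1/2$, so $t$ is within $c_2r$ of $I$.

Suppose that $t\notin I$. The nearest endpoint of $I$ is then interior to $[-5T,5T]$, so $|\im\gamma|=r$ there. By the choice of $c_2$ we get $|\im\gamma(t)|\ge r/2$, a contradiction.
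\end{proof}

Choose $\chi_4\in C_0^\infty(\{|t|<4T\})$ equal to $1$ for $|t|\le3T$. Choose $\chi_5\in C^\infty(\R)$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Then
\[
\chi_\T=\chi_4(t)\,\chi_5(\nu\psi)
\]
belongs to $S_\nu$, and by Lemma~\ref{tube} it is supported in $\T$.

We say that a family of functions is \emph{negligible on $\T$} if each of its derivatives is $O(h^\infty)$ there. Although $V$ need not be solvable, its transport equations can be solved up to such errors.

\begin{lem}\label{transport}
The function $V(Q(Z))$ is negligible on $\T$. Let $B(t,Y)$ and $g(t,Y)$ belong to bounded subsets of $C_0^\infty$, with values in $k\times k$ matrices and in $\C^k$. Then there is $c$, bounded in $C^\infty$ near $\supp\chi_0$, such that $Vc+Bc-g$ is negligible on $\T$.
\end{lem}

\begin{proof}
Extend $B$ and $g$ almost analytically in $Y$, with uniform bounds. Let
\[
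\widetilde V=\partial_t+\beta\cdot\partial_Y+\bar\beta\cdot\partial_{\bar Y}
\]
be the real vector field tangent to the trajectories. Solve $\widetilde Vc+Bc=g$ on $\R\times\C^d$, with $c=0$ at $t=t_0$. For the first assertion take instead $B=g=0$ and $c=Q$ at $t=t_0$, so that $c=Q(Z)$. In both cases $c$ is locally bounded in $C^\infty$, and $\partial_{\bar Y}c=0$ at $t=t_0$.

Differentiating the equation gives
\[
(\widetilde V+B)\partial_{\bar Y_j}c+(\partial_{\bar Y_j}\bar\beta)\cdot\partial_{\bar Y}c
=\partial_{\bar Y_j}g-(\partial_{\bar Y_j}B)c-(\partial_{\bar Y_j}\beta)\cdot\partial_Yc .
\]
The right-hand side vanishes to infinite order on $\im Y=0$. A trajectory through a point $(t,Y)\in\T$ stays within $Cr$ of $\gamma$ between the times $t_0$ and $t$. Hence its imaginary part is $O(r)$ there.

Gronwall's inequality now shows that $\partial_{\bar Y}c=O(r^\infty)$ on $\T$. Differentiating the system, we obtain the same bound by induction for all derivatives in $Y$ and $\bar Y$. The $t$ derivatives are then given by the system itself. Finally, for real $Y$ the function $Vc+Bc-g$ equals $(\beta-\bar\beta)\cdot\partial_{\bar Y}c$, and $r$ is a positive power of $h$.
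\end{proof}

\begin{prop}\label{conj}
There are $\kappa_0>0$, an integer $L$, and for each $X_0\in\mathcal K$ a weight $a=a_0\id+ha_1$, such that
\[
E=e^{\tau a^\flat}P_he^{-\tau a^\flat}-P_h
\]
satisfies $\|E\|\le Ch^{-L}$ and $\|E\chi_\T^w\|\le Ch^3$ in the range \eqref{range}.
\end{prop}

\begin{proof}
Fix an integer $L\ge4/\theta$. We first choose $a_1$ so that the symbol of $[P_h,a^w]$, with all its derivatives, is $O(h^{L+3})$ on $\T$.

The symbol expansion is local, and $\zeta$ vanishes to infinite order on $\T$. In this computation we may therefore omit the term $\nu^{-1}\zeta$, and all the symbols involved are then bounded in $C^\infty$. By (B) and Lemma~\ref{transport}, the symbol of $[P_h,a_0^w]$ on $\T$ is $h^2g_0$ plus a negligible term, with $g_0$ bounded in $C^\infty$.

Suppose that we have reduced the symbol to $h^{j+2}g_j$ plus a negligible term. Adding $h^{j+1}\chi_0c$ to the weight changes it on $\T$ by
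\[
h^{j+2}\big(-i(\partial_{\xi_1}p_0)Vc+[p_1,c]\big)
\]
plus $h^{j+3}$ times a bounded symbol. By Lemma~\ref{transport} we can choose the matrix $c$ so that this cancels $h^{j+2}g_j$, up to a negligible term. After $L+1$ steps we obtain $a_1$. Note that $a$ does not depend on $\tau$.

Put $A=a^\flat$. Modulo $O(h^\infty)$, the operator $A^k\chi_\T^w$ has a symbol in $S_\nu$ supported in $\T$. Hence $\|[A,P_h]A^k\chi_\T^w\|\le C_kh^{L+3}$. Expanding the iterated commutators and using $\tau\le1/h$, we get
\begin{equation}\label{lowcomm}
\|\tau^l(\ad_A^lP_h)\chi_\T^w\|\le Ch^3,\qquad 1\le l<L .
\end{equation}

It remains to bound the tail of the series, and here the Gevrey regularity is used. Write $P_h=P'+P''$, where the measure of $P'$ is the restriction of $\mu_{p_h}$ to $|\Xi|\le1/h$. By (A),
\[
\|P''\|\le Ce^{-c_0h^{-1/s}},
\]
while $\|e^{\pm\tau A}\|\le e^{C\tau}$. If $\kappa_0$ is small, then $e^{\tau A}P''e^{-\tau A}$ and $\tau^l\ad^l_AP''$, $l<L$, are therefore $O(h^\infty)$.

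For $|\Xi|\le1/h$ we have
\[
\varepsilon|\Xi|\le\kappa_0h^{1-1/s}|\Xi|\le\kappa_0|\Xi|^{1/s}.
\]
By Lemma~\ref{series} and (A), the remainder after $L$ terms in the series for $e^{\tau A}P'e^{-\tau A}$ has norm at most
\[
C(\varepsilon\nu)^L\int\langle\Xi\rangle^Le^{C\kappa_0|\Xi|^{1/s}}\,d|\mu_{p_h}|\le C'\nu^{-3L}\le C'h^3,
\]
provided that $C\kappa_0\le c_0/2$. Thus
\[
E=\sum_{1\le l<L}\frac{\tau^l}{l!}\ad^l_AP_h+O(h^3),
\]
and the proposition follows from \eqref{lowcomm}.
\end{proof}

\section{The lower bounds}\label{slower}

We keep the notation of Section~\ref{sconj}. The main step towards Proposition~\ref{semi} is the following lower bound for $P_h$.

\begin{prop}\label{carleman}
If $u\in L^2$ is supported in $\{|x|\le T\}$ and $h$ is small, then
\begin{equation}\label{carl}
\|e^{\tau\phi^\flat}u\|\le e^{2\delta\tau}\|P_hu\|+e^{-\tau}\|u\| .
\end{equation}
\end{prop}

\begin{proof}
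Put $g=e^{\tau\phi^\flat}u$. We may assume that $\|g\|=1$ and $\|u\|\le e^\tau$, since otherwise there is nothing to prove after normalization.

We begin by choosing the center of the tube. Jensen's inequality gives
\[
e^{2\tau}\ge\|u\|^2=(e^{-2\tau\phi^\flat}g,g)\ge\exp\big(-2\tau(\phi^\flat g,g)\big),
\]
so $(\phi^\flat g,g)\ge-1$. Consider the probability measure
\[
d\mathfrak m=(2\pi h)^{-n}|(g,e_X)|^2\,dX .
\]
By \eqref{wick} we have $\int\phi\,d\mathfrak m\ge-1-o(1)$. Since $\phi\le1/10$, the set $\{\phi\ge-2\}$ has measure at least $2/5$. By Lemma~\ref{speed}, $g$ is $O(h^\infty)$ in $L^2(\{|x|\ge2T\})$, so the set $\{|t|>3T\}$ has measure $o(1)$. In view of \eqref{phi} we conclude that $\mathfrak m(\mathcal K)\ge1/3$. Hence there is $X_0\in\mathcal K$ with
\begin{equation}\label{center}
|(g,e_{X_0})|\ge ch^{n/2}.
\end{equation}
Let $a$, $\psi$ and $\chi_\T$ be associated with this point, and put $v=e^{\tau a^\flat}u$.

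Next we bound $v$ from below. By \eqref{center} and Lemma~\ref{local}(i),
\[
\|e^{-\tau\psi^\flat}g\|\ge e^{-\tau\nu^{-2}}\,\|\one(\psi^\flat\le\nu^{-2})g\|\ge\tfrac12ch^{n/2}e^{-\tau\nu^{-2}} .
\]
Since $\phi-\psi-\re a_0=0$, Lemma~\ref{compare} gives
\[
\|e^{-\tau\psi^\flat}g\|=\|e^{-\tau\psi^\flat}e^{\tau\phi^\flat}e^{-\tau a^\flat}v\|\le e^{C\tau\nu^{-3}}\|v\| .
\]
As $\tau\nu^{-2}\ge\nu^2\gg\log(1/h)$, it follows that
\begin{equation}\label{vlow}
\|v\|\ge e^{-2\tau\nu^{-2}} .
\end{equation}

We now show that $v$ is concentrated on the tube. By Lemma~\ref{compare} and \eqref{vlow},
\[
\|e^{\tau\psi^\flat}v\|=\|e^{\tau\psi^\flat}e^{\tau a^\flat}e^{-\tau\phi^\flat}g\|\le e^{C\tau\nu^{-3}}\le e^{3\tau\nu^{-2}}\|v\| .
\]
Write
\[
1-\chi_\T=(1-\chi_4)+\chi_4\,(1-\chi_5(\nu\psi)).
\]
Lemma~\ref{local}(ii) applies to the second term. Lemma~\ref{speed} applies to the first, and $\|u\|\le e^{2\tau}\|v\|$ by \eqref{vlow}. We obtain
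\begin{equation}\label{conc}
\|v-\chi_\T^wv\|=O(h^\infty)\|v\| .
\end{equation}

By Proposition~\ref{conj} and \eqref{conc}, we have $\|Ev\|\le Ch^3\|v\|$. Choose $\chi\in C_0^\infty(\Gamma)$ equal to $1$ near $\supp\chi_0$. Then \eqref{conc} also gives $\|v-\chi^wv\|=O(h^\infty)\|v\|$. Since
\[
P_hv=e^{\tau a^\flat}P_hu-Ev ,
\]
property (C) yields
\[
\|v\|\le Ch^{-3/2}\|e^{\tau a^\flat}P_hu\|+Ch\|v\| .
\]
The last term can be absorbed. Since $\re a_0\le\phi\le\delta$, Lemma~\ref{compare} and \eqref{vlow} give
\[
1\le Ch^{-3/2}\exp\big(\tau(\delta+2\nu^{-2}+C\nu^{-3})\big)\|P_hu\|\le e^{2\delta\tau}\|P_hu\|
\]
for small $h$. This proves \eqref{carl}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{semi}]
Choose smooth functions $b_1(x)$ and $b_2(\xi)$ with values in $[-10,0]$, such that
\[
\begin{aligned}
b_1&=0\ \text{ for }|x|\le2T, & b_1&=-10\ \text{ for }|x|\ge3T,\\
b_2&=0\ \text{ for }|\xi-\xi_*|\le2T,\qquad & b_2&=-10\ \text{ for }|\xi-\xi_*|\ge3T .
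\end{aligned}
\]
These are weights, and $b_1+b_2\le\phi+2\delta$ by \eqref{phi}. By Lemma~\ref{compare},
\[
\|e^{\tau b_1^\flat}e^{\tau b_2^\flat}u\|\le e^{3\delta\tau}\|e^{\tau\phi^\flat}u\| .
\]
Here $b_1^\flat$ is multiplication by $b_1+O(h^\infty)$, and $b_2^\flat$ is the Fourier multiplier $b_2(hD)+O(h^\infty)$. Put $u_2=e^{\tau b_2^\flat}u$. Using Lemma~\ref{speed}, we find
\begin{align*}
\|\one(|hD-\xi_*|\le T)u\|\le2\|u_2\|
&\le2\|\one(|x|\le2T)u_2\|+2e^{-\nu\tau}\|u\|\\
&\le4e^{3\delta\tau}\|e^{\tau\phi^\flat}u\|+2e^{-\nu\tau}\|u\| .
\end{align*}
By Proposition~\ref{carleman}, and since $\delta\le1/10$, the right-hand side is at most
\[
e^{6\delta\tau}\|P_hu\|+e^{-\tau/2}\|u\|
\]
for small $h$. As $\delta$ can be taken arbitrarily small, this is \eqref{semiest}. The proof of Theorem~\ref{main} is now complete.
\end{proof}

\begin{rem}
The exponent $3/2$ in (C) plays no special role. Any fixed power of $h$ can be accommodated by increasing $L$ and the number of terms in $a_1$.
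\end{rem}

\end{document}
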